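\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}


\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newcommand{\QED}{\ \hfill \rule{0.5em}{0.5em} }
\newcommand{\D}{\mathrel{\mathcal{D}}}
\numberwithin{equation}{section}

\begin{document}

\title{Leavitt Inverse Semigroups and Contracted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Meakin and Wang that
classifies directed graphs with isomorphic Leavitt inverse semigroups. We
recover the contracted graph from the semigroup by a counting formula, and we
obtain the converse from a change of generators in the Leavitt path algebra.
The same change of generators proves their theorem that such graphs have
isomorphic Leavitt path algebras. No basis for the algebra and no unique normal
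form for the semigroup is needed, and the graphs are arbitrary.
\renewcommand{\thefootnote}{}
\footnotetext{{\bf Mathematics Subject Classification (2020)} 20M18, 16S88}
\footnotetext{{\bf Keywords:} Leavitt inverse semigroups; Leavitt path algebras; contracted graphs; local submonoids}
\end{abstract}

\section{Introduction}

Leavitt path algebras go back to Leavitt's examples \cite{L} of rings over
which free modules of different finite ranks are isomorphic. Abrams and Aranda
Pino \cite{AP} and Ara, Moreno and Pardo \cite{AMP} extended his construction
by attaching an algebra $L_F(\Gamma)$ to a field $F$ and a directed graph
$\Gamma$. An account of the theory is given in \cite{AAM}.

The monomials in the standard generators of $L_F(\Gamma)$ form an {\em inverse
semigroup}: a semigroup $S$ in which each $x$ has exactly one inverse $x^*$
with $xx^*x=x$ and $x^*xx^*=x^*$. It is equivalent to require that inverses
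exist and idempotents commute (see \cite{Law}). For idempotents $a,b$ we write
$a\leq b$ if $ab=a$, and $a\D b$ if $a=xx^*$ and $b=x^*x$ for some $x\in S$.
These are the natural partial order and Green's equivalence relation
$\mathcal D$, and isomorphisms preserve both.

Meakin and Wang \cite{MW} introduced this semigroup of monomials as the
{\em Leavitt inverse semigroup} $LI(\Gamma)$. They contract certain trees in
$\Gamma$ to obtain a graph $\bar\Gamma$, and prove that
$LI(\Gamma)\cong LI(\Delta)$ exactly when some isomorphism
$\bar\Gamma\to\bar\Delta$ lifts to a bijection between the vertex sets of
$\Gamma$ and $\Delta$ \cite[Theorem 7.12]{MW}. A separate argument shows, for
connected graphs, that $L_F(\Gamma)\cong L_F(\Delta)$ in this case
\cite[Theorem 6.11]{MW}. The subject is developed in their paper with Milan
\cite{MMW}; our comparisons and numbered references are to \cite{MW} only.
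Later work treats graded isomorphisms when all out-degrees are at most one
\cite{LLW} and extends the construction to separated graphs \cite{ABD}.

The proof in \cite{MW} first derives unique normal forms in $LI(\Gamma)$ from
the linear basis of \cite{AAJZ}. For necessity it analyses the cycles in the
subgraphs spanned by the trees and determines the possible images of edges and
cycles under an isomorphism. For sufficiency it assembles a map from partially
multiplicative maps through $LI(\bar\Gamma)$ and $LI(\bar\Delta)$, and then
verifies that this map is multiplicative, surjective and injective.

Two observations make these steps unnecessary. First, a graph is determined by
the number of edges from each vertex to each vertex, so it is enough to express
these numbers for $\bar\Gamma$ in terms of the abstract semigroup. We never need
to know where an isomorphism sends an edge or a cycle. Second, the converse is
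easier for the algebras, which are given by generators and relations. Mutually
inverse substitutions of monomials for generators yield the isomorphisms of
algebras and of semigroups together.

Several ingredients are borrowed, although we prove all that we use. The
contraction, the elements $t(u,v)$ below and the facts in Lemmas \ref{basic} and
\ref{root} come from \cite{MW}. Lemma \ref{local} is a local form of part of
\cite[Lemma 6.9 and Theorem 7.3]{MW}, and our substitution agrees with the
values on edges of the isomorphism constructed there. For the graph inverse
semigroups of Ash and Hall \cite{AH}, the graph is known to be recoverable from
the semigroup \cite{CS,MeMi}. Du Preez, Grimley, Lira, Milan and Ramamurthy
\cite[Section 3]{DGLMR} recover it by taking $\mathcal D$-classes as vertices
and the idempotents immediately below a representative as edges. Our count is
theirs, with one more case to detect cycles without exits. Changes of
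generators are a standard tool for Leavitt path algebras; see for example
\cite{AALP}.

Section 2 contains the definitions and the elementary properties of
$LI(\Gamma)$. In Section 3 we read the contracted graph off the local submonoids
of $LI(\Gamma)$ (Lemma \ref{local}). In Section 4 we prove both theorems of
Meakin and Wang (Theorem \ref{main}) and note that every isomorphism of the
semigroups extends to the algebras (Corollary \ref{extend}).

\section{Leavitt inverse semigroups}

A {\em graph} $\Gamma$ has a non-empty vertex set $\Gamma^0$, an edge set
$\Gamma^1$, and source and range maps $s,r:\Gamma^1\to\Gamma^0$. We make no
assumption of countability, row-finiteness or connectedness. Each edge $e$ has a
{\em ghost edge} $e^*$ running from $r(e)$ to $s(e)$. A {\em path} is a finite
sequence of consecutive edges and ghost edges, and vertices count as empty paths.
A path is {\em directed} if it has no ghost edges, and {\em reduced} if it has no
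subpath $ee^*$ or $e^*e$. In a {\em tree} there is exactly one reduced path from
any vertex to any vertex.

An edge is {\em NE} (has no exit) if it is the only edge leaving its source. An
{\em NE path} is a possibly empty directed path made of NE edges. We write
$u\sim v$ if there are NE paths from $u$ and from $v$ with a common range.

Fix a field $F$. The {\em Leavitt path algebra} $L_F(\Gamma)$ is the $F$-algebra
generated by the vertices, edges and ghost edges subject to the following
relations, for all $u,v\in\Gamma^0$:

\medskip

(1) $uv=\delta_{u,v}\,v$;

(2) $s(x)x=x=xr(x)$ for each edge or ghost edge $x$;

(3) $e^*f=\delta_{e,f}\,r(e)$ for $e,f\in s^{-1}(v)$;

(4) $\sum_{e\in s^{-1}(v)}ee^*=v$ if $s^{-1}(v)$ is finite and non-empty.

\medskip

\noindent For edges with different sources, $e^*f=0$ follows from (1) and (2).
The relations show that $L_F(\Gamma)$ has a linear involution $*$ that fixes
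vertices and exchanges $e$ with $e^*$. They also show that it is
$\mathbb Z$-graded, with vertices, edges and ghost edges in degrees $0$, $1$ and
$-1$. The {\em Leavitt inverse semigroup} $LI(\Gamma)\subseteq L_F(\Gamma)$
consists of $0$ and all products of generators.

\begin{Lemma}
\label{basic}
Let $S=LI(\Gamma)$, and let $p,q$ range over the directed paths of $\Gamma$.

$(a)$ The non-zero elements of $S$ are the products $pq^*$ with $r(p)=r(q)$.

$(b)$ $S$ is an inverse semigroup with inversion $*$. Its non-zero idempotents
are the elements $pp^*$, and its maximal idempotents are the vertices.

$(c)$ For a vertex $v$, we have $pp^*=v$ if and only if $p$ is an NE path
starting at $v$.

$(d)$ For vertices $u,v$, we have $u\D v$ if and only if $u\sim v$.
\end{Lemma}

\noindent {\bf Proof.} (a) By (1)--(3), $q^*p$ equals $h$ if $p=qh$, equals
$h^*$ if $q=ph$, and is $0$ if neither path is a prefix of the other. So the
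stated products, together with $0$, are closed under multiplication. They include
the generators, and therefore exhaust $S$.

To see that they are non-zero we use a standard representation (compare
\cite{Chen}). Take a vector space whose basis consists of the infinite directed
paths $e_1e_2\ldots$ and the directed paths ending at a vertex that emits no edge.
Let $v$ fix the basis paths starting at $v$, let $e$ prefix itself to those
starting at $r(e)$, and let $e^*$ delete an initial $e$. In all other cases a
generator sends a basis path to $0$. These operators satisfy (1)--(4). Every
vertex starts some basis path, so every vertex is non-zero. Hence
$p^*(pq^*)q=r(p)\neq0$.

(b) A non-zero idempotent $pq^*$ has degree $0$ and satisfies $q^*p\neq0$, so
$p=q$. The product of $pp^*$ and $qq^*$, in either order, is $qq^*$ if $p$ is a
prefix of $q$, and is $0$ if neither path is a prefix of the other. Thus the
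$pp^*$ are commuting idempotents. Since $xx^*x=x$ for $x=pq^*$, the semigroup is
inverse. Finally $pp^*\leq s(p)$, and distinct vertices are incomparable by (1).

(c) If $pp^*=v$ then $vp\neq0$, so $v=s(p)$. An NE edge $e$ satisfies
$ee^*=s(e)$ by (4), so an NE path satisfies $pp^*=s(p)$. If $p$ is not NE, write
$p=p_1ep_2$ where $s(e)$ emits an edge $f\neq e$. Then $pp^*p_1f=0$ while
$s(p)p_1f=p_1f\neq0$, so $pp^*\neq s(p)$.

(d) For $x=pq^*$ we have $xx^*=pp^*$ and $x^*x=qq^*$. Now apply (c). \QED

\section{Contracted graphs and local submonoids}

By Lemma \ref{basic}(d), $\sim$ is an equivalence relation; let $[v]$ be the class
of $v$. The two ends of an NE edge are equivalent, and equivalent vertices are
connected by NE edges. So the classes are the vertex sets of the connected
components that remain when all edges other than NE edges are deleted. A
{\em set of NE spanning trees} is a choice of a spanning tree $T_{[v]}$ in each of
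these components. Fix such a choice and call the edges of these trees {\em tree
edges}. The {\em contracted graph} $\bar\Gamma$ has the classes as its vertices,
and has one edge $\bar e$ from $[s(e)]$ to $[r(e)]$ for each non-tree edge $e$ of
$\Gamma$.

A tree edge satisfies both $ee^*=s(e)$ and $e^*e=r(e)$, so reducing a path in
$T_{[v]}$ does not change its value in $LI(\Gamma)$. Hence, for $u\sim v$, all
paths in $T_{[v]}$ from $u$ to $v$ have the same value, which we denote by
$t(u,v)$. In particular $t(s(e),r(e))=e$ for a tree edge $e$, and for
$u\sim v\sim w$ we have
\begin{equation}
\label{units}
t(v,v)=v,\qquad t(u,v)^*=t(v,u),\qquad t(u,v)\,t(v,w)=t(u,w).
\end{equation}

\begin{Lemma}
\label{root}
Let $z$ be the source of a non-tree edge. Then there is a directed path to $z$
from every vertex of $[z]$, and the set of non-tree edges with source in $[z]$ is
$s^{-1}(z)$.
\end{Lemma}

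\noindent {\bf Proof.} A vertex that emits a tree edge emits nothing else, so $z$
emits no tree edge. Let $v\in[z]$ with $v\neq z$, and consider the reduced path in
$T_{[z]}$ from $v$ to $z$. A ghost edge $e^*$ cannot come last, since then
$s(e)=z$. Nor can it be followed by an edge $f$, since $s(f)=s(e)$ forces $f=e$.
So the path is directed. In particular $v$ emits a tree edge, and hence no
non-tree edge. \QED

\medskip

Thus a class that emits edges in $\bar\Gamma$ contains exactly one such vertex
$z$. We call it the {\em root} of the class. For a vertex $v$, let $M(v)$ be the
set of maximal elements among the idempotents $a$ of $LI(\Gamma)$ with $0<a<v$.

\begin{Lemma}
\label{local}
Let $S=LI(\Gamma)$, let $v\in\Gamma^0$, and let $d$ be the number of edges leaving
$[v]$ in $\bar\Gamma$.

$(a)$ If $d=0$, then $vSv=\{0,v\}$, and so $M(v)=\emptyset$.

$(b)$ If $d=1$, then the edge leaving $[v]$ is a loop, $vSv\neq\{0,v\}$ and
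$M(v)=\emptyset$.

$(c)$ If $d\geq2$ and $z$ is the root of $[v]$, then
$e\mapsto a_e=t(v,z)\,ee^*\,t(z,v)$ is a bijection from $s^{-1}(z)$ onto $M(v)$,
and $a_e\D r(e)$.
\end{Lemma}

\noindent {\bf Proof.} The non-zero elements of $vSv$ are the $pq^*$ of Lemma
\ref{basic}(a) with $s(p)=s(q)=v$. If $d=0$, then $p$ and $q$ lie in $T_{[v]}$, so
$pq^*=t(v,v)=v$. This proves (a).

Now let $d\geq1$ and let $z$ be the root, so that $|s^{-1}(z)|=d$. For
$e\in s^{-1}(z)$ the element $y=t(v,z)e$ has $yy^*=a_e$ and $y^*y=r(e)$, so
$a_e\D r(e)$. By (\ref{units}), the map $x\mapsto t(v,z)\,x\,t(z,v)$ is an
isomorphism from $zSz$ onto $vSv$. For the remaining claims we may therefore assume
that $v=z$.

Suppose that $s^{-1}(z)=\{e\}$. Then every edge with source in $[z]$ is NE, and so
ends in $[z]$. Hence $\bar e$ is a loop and every directed path from $z$ is NE,
which gives $M(z)=\emptyset$ by Lemma \ref{basic}(c). By Lemma \ref{root} there is
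a directed path $q$ from $r(e)$ to $z$. The element $eq$ of $zSz$ is non-zero and
has positive degree, so it is neither $0$ nor $z$. This proves (b).

Suppose that $d\geq2$. The idempotents $ee^*$ with $e\in s^{-1}(z)$ lie strictly
between $0$ and $z$ by Lemma \ref{basic}, and they are distinct and pairwise
incomparable by (3). If $0<pp^*<z$, then $p$ has a first edge $e\in s^{-1}(z)$,
and $pp^*\leq ee^*$. So the $ee^*$ are exactly the elements of $M(z)$. This proves
(c). \QED

\medskip

It follows that the cardinality of the set of edges from $[v]$ to $[w]$ in
$\bar\Gamma$ is
\begin{equation}
\label{count}
\begin{cases}
|\{a\in M(v):a\D w\}| & \text{if } M(v)\neq\emptyset,\\
1 & \text{if } M(v)=\emptyset,\ vSv\neq\{0,v\} \text{ and } v\D w,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
This expression involves only the semigroup $S$ and its elements $v$ and $w$.

\section{Graphs with isomorphic Leavitt inverse semigroups}

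In the next theorem, the equivalence of (a) and (b) is the classification
\cite[Theorem 7.12]{MW}, and the implication from (a) to (c) contains
\cite[Theorem 6.11]{MW}.

\begin{Theorem}
\label{main}
Let $\Gamma$ and $\Delta$ be graphs, and form $\bar\Gamma$ and $\bar\Delta$ from
any sets of NE spanning trees. The following conditions are equivalent.

$(a)$ $LI(\Gamma)\cong LI(\Delta)$.

$(b)$ There are a bijection $\psi:\Gamma^0\to\Delta^0$ and a graph isomorphism
$\bar\phi:\bar\Gamma\to\bar\Delta$ such that $\bar\phi([v])=[\psi(v)]$ for all
$v\in\Gamma^0$.

$(c)$ Some $F$-algebra isomorphism $L_F(\Gamma)\to L_F(\Delta)$ maps $LI(\Gamma)$
onto $LI(\Delta)$.
\end{Theorem}

\noindent {\bf Proof.} It is clear that (c) implies (a).

\medskip

{\it $(a)$ implies $(b)$.} By Lemma \ref{basic}(b), an isomorphism
$LI(\Gamma)\to LI(\Delta)$ restricts to a bijection $\psi:\Gamma^0\to\Delta^0$. By
Lemma \ref{basic}(d), $[v]\mapsto[\psi(v)]$ is a well-defined bijection
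$\bar\Gamma^0\to\bar\Delta^0$. By (\ref{count}), there are as many edges from $[v]$
to $[w]$ as from $[\psi(v)]$ to $[\psi(w)]$. Choosing a bijection between these
sets of edges for each ordered pair of classes gives $\bar\phi$.

\medskip

{\it $(b)$ implies $(c)$.} Write $v'=\psi(v)$. For a non-tree edge $e$ of $\Gamma$,
let $e'$ be the non-tree edge of $\Delta$ corresponding to $\bar\phi(\bar e)$. By
(b), we have $u\sim v$ if and only if $u'\sim v'$, and also $s(e')\sim s(e)'$ and
$r(e')\sim r(e)'$. We may therefore define elements of $LI(\Delta)$ by
\begin{equation}
\label{subst}
\Phi(v)=v',\qquad
\Phi(e)=
\begin{cases}
t(s(e)',r(e)') & \text{if $e$ is a tree edge,}\\
t(s(e)',s(e'))\;e'\;t(r(e'),r(e)') & \text{otherwise,}
\end{cases}
\end{equation}
and $\Phi(e^*)=\Phi(e)^*$. These elements satisfy (1) because $\psi$ is injective,
and (2) because of (\ref{units}).

We check (3) and (4) at a vertex $v$ that emits an edge. If $v$ emits a tree edge
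$e$, then $s^{-1}(v)=\{e\}$, and (\ref{units}) gives $\Phi(e)^*\Phi(e)=r(e)'$ and
$\Phi(e)\Phi(e)^*=v'$. Otherwise $v$ is the root of $[v]$. Since $\bar\phi$ is an
isomorphism, $[v']$ also has a root $z$, and by Lemma \ref{root} the map
$e\mapsto e'$ is a bijection from $s^{-1}(v)$ onto $s^{-1}(z)$. For
$e,f\in s^{-1}(v)$ we obtain
\[
\Phi(e)^*\Phi(f)=t(r(e)',r(e'))\;(e')^*f'\;t(r(f'),r(f)')=\delta_{e,f}\,r(e)',
\]
and, if $s^{-1}(v)$ is finite,
\[
\sum_{e\in s^{-1}(v)}\Phi(e)\Phi(e)^*
=t(v',z)\Big(\sum_{g\in s^{-1}(z)}gg^*\Big)t(z,v')=v'.
\]
So $\Phi$ extends to an algebra homomorphism $L_F(\Gamma)\to L_F(\Delta)$. It
commutes with $*$ and maps $LI(\Gamma)$ into $LI(\Delta)$. Applying it to a path in
a tree and using (\ref{units}), we find that $\Phi(t(u,v))=t(u',v')$.

Let $\Psi$ be the homomorphism obtained in the same way from $\psi^{-1}$ and
$\bar\phi^{-1}$. Then $\Psi\Phi$ fixes every $t(u,v)$, hence every vertex and every
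tree edge. For a non-tree edge $e$, put $u=\psi^{-1}(s(e'))$ and
$w=\psi^{-1}(r(e'))$. Then
\[
\Psi\Phi(e)=t(s(e),u)\,\big(t(u,s(e))\;e\;t(r(e),w)\big)\,t(w,r(e))=e.
\]
Since $\Psi\Phi$ commutes with $*$, it fixes all generators and is the identity. By
symmetry $\Phi\Psi$ is the identity. As $\Psi$ maps $LI(\Delta)$ into $LI(\Gamma)$,
this proves (c). \QED

\medskip

\noindent {\bf Example.} (Compare \cite[Example 2.2]{AALP}.) Let $\Gamma$ consist of
an edge $a$ from $u$ to $v$ and two loops $e,f$ at $v$. Let $\Delta$ consist of an
edge $b$ from $v'$ to $u'$, a loop $e'$ at $u'$ and an edge $f'$ from $u'$ to $v'$.
The tree edges are $a$ and $b$, and each graph contracts to one vertex with two
loops. The isomorphism (\ref{subst}) is given by $\Phi(a)=b^*$, $\Phi(e)=be'b^*$ and
$\Phi(f)=bf'$. Note that $\psi$ need not preserve roots: here the roots are $v$ and
$u'$.

\medskip

The proof of \cite[Theorem 6.11]{MW} gives slightly more than its statement, and
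this too follows from Lemma \ref{local}.

\begin{Cor}
\label{extend}
Every isomorphism $\phi:LI(\Gamma)\to LI(\Delta)$ extends to an $F$-algebra
isomorphism $L_F(\Gamma)\to L_F(\Delta)$.
\end{Cor}

\noindent {\bf Proof.} The images of the generators under $\phi$ satisfy all the
defining relations that involve no addition. It remains to check (4) when
$2\leq|s^{-1}(v)|<\infty$. Then $v$ is a root, so by Lemma \ref{local}(c) the
elements $\phi(ee^*)$ with $e\in s^{-1}(v)$ list $M(u)$ without repetition, where
$u=\phi(v)$. Thus $M(u)$ is finite and non-empty. By Lemma \ref{local} and relation
(4) in $L_F(\Delta)$, the class $[u]$ has a root $z$ and the elements of $M(u)$ have
sum $t(u,z)\,z\,t(z,u)=u$. So $\phi$ extends to an algebra homomorphism. The same
holds for $\phi^{-1}$, and the two extensions are mutually inverse on generators.
\QED

\end{document}
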